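\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Rsq}{\mathcal R_{\mathrm{sq}}}

\begin{document}

\title[Maximal regularity outside UMD spaces]{On maximal regularity of $R$-sectorial operators outside UMD spaces -- martingale approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $R$-sectorial operator of angle less than $\pi/2$ on a Banach space. By a theorem of Weis, $A$ has maximal $L^p$-regularity if the space is UMD. We construct an operator on $\ell^1$, and on $L^1$, which is $R$-sectorial of angle zero together with its adjoint, but fails maximal $L^p$-regularity. This answers a question of Lorist, van Neerven, Veraar, and Weis. The construction shows that Weis' theorem fails on $c_0$, on $C[0,1]$, and on every separable non-reflexive Banach lattice. We also prove that, for a Banach lattice $X$ and $1<p<\infty$, the theorem holds on $L^p(0,1;X)$ if and only if $X$ is UMD.
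\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a complex Banach space, let $1\le p<\infty$, and let $\varepsilon_1,\varepsilon_2,\ldots$ be independent random signs. A family $\cS\subseteq\mathcal L(E)$ is \emph{$R$-bounded} if
\begin{equation}\label{eq:R}
\Big\|\sum_k\varepsilon_kT_ky_k\Big\|_{L^p}\le C\Big\|\sum_k\varepsilon_ky_k\Big\|_{L^p}
\end{equation}
for all finite sequences $T_k\in\cS$, $y_k\in E$. The least constant is denoted by $\cR_p(\cS)$. A closed operator $A$ on $E$ is \emph{$R$-sectorial of angle less than $\pi/2$} if the family
\begin{equation}\label{eq:res}
\cS_\theta(A)=\{z(z-A)^{-1}:\ z\neq0,\ |\arg z|\ge\theta\}
\end{equation}
is well defined and $R$-bounded for some $0<\theta<\pi/2$. It is \emph{$R$-sectorial of angle zero} if this holds for all such $\theta$. In either case $-A$ generates a bounded analytic semigroup, which is strongly continuous when $A$ is densely defined. The operator has \emph{maximal $L^p$-regularity}, $1\le p\le\infty$, if
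\begin{equation}\label{eq:MA}
M_Ag(s)=A\int_0^se^{-(s-r)A}g(r)\,dr
\end{equation}
defines a bounded operator on $L^p(0,1;E)$. For $1<p<\infty$ this property does not depend on $p$ (see \cite[Chapter 17]{HNVW3}), and we call it simply maximal regularity.

Weis \cite{Weis} proved that on a UMD space every densely defined $R$-sectorial operator of angle less than $\pi/2$ has maximal regularity. We shall say that \emph{Weis' theorem holds on $E$} if this implication is true for the space $E$. Boundedness of the family \eqref{eq:res} is not enough, as was shown by Kalton and Lancien \cite{KL} (see also \cite{Fackler}).

The role of the UMD assumption was studied recently by Lorist, van Neerven, Veraar, and Weis \cite{LNVW}. For an order continuous Banach function space $X$, they considered the multiplier $(x_n)\mapsto(2^nx_n)$ on $X(\ell^2)$. It has a bounded $H^\infty$-calculus, it is $R$-sectorial of angle zero exactly when $X$ has finite cotype, and it has maximal regularity exactly when $X$ is UMD \cite[Theorem 3.9]{LNVW}. For a suitable $X$ they obtained an operator without maximal regularity which is $R$-sectorial \emph{together with its adjoint} \cite[Corollary 3.10]{LNVW}.

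They left open whether such an example, with no requirement on the $H^\infty$-calculus, exists on $\ell^1$ or $L^1$. The calculus has to be given up, because on $L^1$ a bounded $H^\infty$-calculus of angle less than $\pi/2$ implies maximal regularity \cite[Section 7]{KW}. The condition on the adjoint has to be checked separately, since $R$-boundedness passes to adjoints only in $K$-convex spaces \cite{KVW}. Here it is a condition in $\ell^\infty$, where random sums are not controlled by square functions.

Our first theorem answers this question affirmatively.

\begin{theorem}\label{teo:main}
There is a densely defined operator $A$ on $c_0$, with compact inverse and densely defined adjoint, such that
\begin{enumerate}[(a)]
\item the operators $A$ on $c_0$, $A^*$ on $\ell^1$, and $A^{**}$ on $\ell^\infty$ are $R$-sectorial of angle zero;
\item none of them has maximal $L^p$-regularity for any $1\le p\le\infty$.
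\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Suppose that $E$ has a complemented subspace isomorphic to $c_0$ or $\ell^1$. Then there is a densely defined operator on $E$ which is $R$-sectorial of angle zero together with its adjoint and fails maximal $L^p$-regularity for all $1\le p\le\infty$. This applies to all infinite-dimensional spaces $L^1(\mu)$ and to all separable non-reflexive Banach lattices, in particular to $C(K)$ for every infinite compact metric space $K$.
\end{corollary}

The same construction is the first step towards a converse of Weis' theorem. Recall from \cite{KW} that $X$ has \emph{property $(\Delta)$} if, for two independent sequences of random signs and all finite arrays $x_{jk}\in X$,
\begin{equation}\label{eq:Delta}
\Big\|\sum_{j\le k}\varepsilon_j\varepsilon_k'x_{jk}\Big\|_{L^p}\le C\Big\|\sum_{j,k}\varepsilon_j\varepsilon_k'x_{jk}\Big\|_{L^p}.
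\end{equation}
The choice of $1\le p<\infty$ is immaterial. UMD spaces and Banach lattices of finite cotype have this property (see \cite[Section 7.5]{HNVW2}).

\begin{theorem}\label{teo:converse}
Let $X$ be a Banach space, let $1<p<\infty$, and let $E$ be $\ell^p(X)$ or $L^p(0,1;X)$.
\begin{enumerate}[(a)]
\item If Weis' theorem holds on $E$, then $X$ is superreflexive.
\item $X$ is UMD if and only if $X$ has property $(\Delta)$ and Weis' theorem holds on $E$.
\item If $X$ is a Banach lattice, then Weis' theorem holds on $E$ if and only if $X$ is UMD.
\end{enumerate}
\end{theorem}

We do not know whether property $(\Delta)$ can be omitted in part (b).

Both theorems are proved by comparing random sums with martingale transforms along nested projections.

\begin{definition}\label{def:chain}
A \emph{chain} in $E$ is a sequence $P_1,\ldots,P_N\in\mathcal L(E)$ such that $P_iP_j=P_{\max(i,j)}$ for all $i,j$. A \emph{difference sequence} in $E$ is a sequence of $E$-valued functions of the form
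\[
d_j(\sigma)=\sigma_jx_j(\sigma_1,\ldots,\sigma_{j-1}),\qquad j=1,\ldots,N,
\]
on the set $\{-1,1\}^N$ with the uniform probability measure.
\end{definition}

In Part \ref{part1} we attach an operator to a chain. Its $R$-sectoriality follows from the inequality $\|\sum_jP_jd_j\|_{L^p}\le C\|\sum_jd_j\|_{L^p}$ for \emph{constant} $x_j$, whereas its maximal regularity forces this inequality for a difference sequence prescribed in advance. This part follows known lines. Multipliers of Schauder decompositions are used in \cite{CPSW,KL,Fackler}, and the passage from rapid oscillations to martingales goes back to Bourgain \cite{Bourgain}.

In Part \ref{part2} we construct chains in finite-dimensional $\ell^\infty$-spaces for which the first inequality holds uniformly and the second does not. They have the form $(I-B)^{-1}D_t(I-B)$, where the $D_t$ are coordinate projections and $B$ is a nilpotent operator of norm at most $2$ built on a tree. The operator $B$ almost annihilates randomly signed vectors, but it doubles the norm of a suitable martingale at each level of the tree. This mechanism is related to the gap between classical and sequential Rademacher complexities (see \cite{RST}) and to the failure of randomized martingale inequalities in $c_0$ (see \cite{Garling}).

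\part{Martingale approach to maximal regularity}\label{part1}

\section{\texorpdfstring{$R$}{R}-bounded families of operators}

\subsection{Basic properties}
We shall use the following standard facts without comment (see \cite{CPSW} and \cite[Section 8.1]{HNVW2}).
\begin{enumerate}[(1)]
\item The quantities $\cR_p$, $1\le p<\infty$, are comparable, with constants depending only on the exponents. It suffices to test \eqref{eq:R} on distinct operators $T_k$.
\item $\cR_p$ is subadditive for sums and unions of families and submultiplicative for products. Moreover, $\cR_p(\{T\})=\|T\|$.
\item Passing to the absolutely convex hull increases $\cR_p$ at most by the factor $2$.
\item Deleting terms of a sum $\sum_k\varepsilon_ky_k$ does not increase its $L^p$-norm.
\end{enumerate}

\subsection{Families of operators on \texorpdfstring{$\ell^\infty$}{l-infinity}}
In this subsection $S$ is a finite set.

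\begin{lemma}\label{lem:Levy}
If $D_1,\ldots,D_N$ is a chain of coordinate projections in $\ell^\infty(S)$, then $\cR_1(\{D_j\})\le2$.
\end{lemma}

\begin{proof}
The supports of the $D_j$ decrease. Hence every coordinate of $\sum_j\varepsilon_jD_jy_j$ is a coordinate of one of the partial sums $\sum_{j\le k}\varepsilon_jy_j$. By L\'evy's inequality,
\[
\E\Big\|\sum_j\varepsilon_jD_jy_j\Big\|\le\E\max_k\Big\|\sum_{j\le k}\varepsilon_jy_j\Big\|\le2\,\E\Big\|\sum_j\varepsilon_jy_j\Big\|.\qedhere
\]
\end{proof}

For $\cS\subseteq\mathcal L(\ell^\infty(S))$, let $\Rsq(\cS)$ be the least constant in the inequality
\[
\Big\|\Big(\sum_k|T_ky_k|^2\Big)^{1/2}\Big\|_\infty\le C\Big\|\Big(\sum_k|y_k|^2\Big)^{1/2}\Big\|_\infty,\qquad T_k\in\cS.
\]
This quantity is also subadditive and submultiplicative.

\begin{lemma}\label{lem:square}
\begin{enumerate}[(a)]
\item If the matrix entries of every $T\in\cS$ satisfy $|T(s,s')|\le|T_0(s,s')|$ for a fixed operator $T_0$, then $\Rsq(\cS)\le\|T_0\|$.
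\item On $\ell^1(S)$ we have $\cR_1(\{T^*:T\in\cS\})\le C\,\Rsq(\cS)$, where $C$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
By Minkowski's inequality,
\[
\Big(\sum_k|T_ky_k(s)|^2\Big)^{1/2}\le\sum_{s'}|T_0(s,s')|\Big(\sum_k|y_k(s')|^2\Big)^{1/2}.
\]
Since $\|T_0\|=\max_s\sum_{s'}|T_0(s,s')|$, this gives (a). By the duality of $\ell^\infty(S;\ell^2_N)$ and $\ell^1(S;\ell^2_N)$, the adjoints satisfy the square function inequality in $\ell^1(S)$ with the constant $\Rsq(\cS)$. Khintchine's inequality, applied in each coordinate, gives (b).
\end{proof}

\section{Operators associated with chains}

\subsection{Resolvents}
Let $P_1,\ldots,P_N$ be a chain in $E$. Put $P_0=I$, $P_{N+1}=0$, and $Q_j=P_j-P_{j+1}$. Then $Q_0,\ldots,Q_N$ are projections which sum to $I$, and $Q_iQ_j=0$ for $i\ne j$. For $0<\lambda_0<\lambda_1<\ldots<\lambda_N$ we set
\begin{equation}\label{eq:A}
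A=\sum_{j=0}^N\lambda_jQ_j.
\end{equation}
For any function $\varphi$ on $(0,\infty)$, summation by parts gives
\begin{equation}\label{eq:Abel}
\varphi(A):=\sum_{j=0}^N\varphi(\lambda_j)Q_j=\varphi(\lambda_0)I+\sum_{j=1}^N\big(\varphi(\lambda_j)-\varphi(\lambda_{j-1})\big)P_j.
\end{equation}

\begin{lemma}\label{lem:resolvent}
For $0<\theta<\pi/2$ and $1\le p<\infty$, the operator \eqref{eq:A} satisfies
\[
\cR_p(\cS_\theta(A))\le C_\theta\big(1+\cR_p(\{P_1,\ldots,P_N\})\big),
\]
where $C_\theta$ depends only on $\theta$.
\end{lemma}

\begin{proof}
If $|\arg z|\ge\theta$ and $\lambda>0$, then $|z-\lambda|\ge c_\theta(|z|+\lambda)$. Thus $\varphi(\lambda)=z/(z-\lambda)$ satisfies $\sup|\varphi|+\int_0^\infty|\varphi'|\le c_\theta^{-1}+c_\theta^{-2}$. By \eqref{eq:Abel}, the operator $z(z-A)^{-1}$ lies in this multiple of the absolutely convex hull of $\{I,P_1,\ldots,P_N\}$.
\end{proof}

\subsection{Transference}

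\begin{lemma}\label{lem:transfer}
Let $P_1,\ldots,P_N$ be a chain and $d_1,\ldots,d_N$ a difference sequence in $E$. Let $1\le p<\infty$ and $\lambda_0>0$. There are numbers $\lambda_0<\lambda_1<\ldots<\lambda_N$ and a step function $g:(0,1)\to E$, with the same distribution as $\sum_jd_j$, such that the operator \eqref{eq:A} satisfies
\[
\|M_Ag\|_{L^p}\ge\Big\|\sum_jP_jd_j\Big\|_{L^p}-1.
\]
\end{lemma}

\begin{proof}
We have $M_A=\sum_{i=0}^NQ_iK_{\lambda_i}$, where $K_\lambda h(s)=\int_0^s\lambda e^{-\lambda(s-r)}h(r)\,dr$. Let $r_\nu$ be the Rademacher functions on $(0,1)$. For a step function $h$, the dominated convergence theorem gives
\begin{equation}\label{eq:limits}
\lim_{\nu\to\infty}\|K_\lambda(r_\nu h)\|_{L^p}=0,\qquad\lim_{\lambda\to\infty}\|K_\lambda h-h\|_{L^p}=0.
\end{equation}
Write $d_j$ as in Definition \ref{def:chain} and put $g_j=r_{\nu_j}x_j(r_{\nu_1},\ldots,r_{\nu_{j-1}})$. Fix $\gamma>0$. We choose $\nu_1,\lambda_1,\nu_2,\lambda_2,\ldots$ in this order, both sequences being increasing. By \eqref{eq:limits}, we can take first $\nu_j$ and then $\lambda_j$ so large that
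\[
\|K_{\lambda_i}g_j\|_{L^p}<\gamma\quad(0\le i<j),\qquad\|K_{\lambda_j}g_l-g_l\|_{L^p}<\gamma\quad(1\le l\le j).
\]
Let $g=\sum_jg_j$. Since $P_j=\sum_{i\ge j}Q_i$, we get
\[
\Big\|M_Ag-\sum_jP_jg_j\Big\|_{L^p}\le N\gamma\sum_i\|Q_i\|.
\]
The sequences $(g_j)$ and $(d_j)$ have the same joint distribution, so it remains to take $\gamma$ small.
\end{proof}

\subsection{Direct sums}\label{sec:sums}
Let $A_m$ be operators of the form \eqref{eq:A} on spaces $E_m$, $m\ge1$, whose chains are uniformly $R$-bounded. Let $E$ be the $c_0$-sum or the $\ell^p$-sum of the $E_m$, $1\le p\le\infty$, and let $A=\bigoplus_mA_m$ with the maximal domain. Then $A$ is closed, and it is densely defined except in the case of the $\ell^\infty$-sum. By Lemma \ref{lem:resolvent},
\begin{equation}\label{eq:sum_res}
(z-A)^{-1}=\bigoplus_m(z-A_m)^{-1},\qquad z\notin[0,\infty).
\end{equation}
Moreover, $M_Ag=M_{A_m}g$ for functions $g$ with values in $E_m$. For the $\ell^p$-sum with $p<\infty$, Fubini's theorem gives
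\begin{equation}\label{eq:Fubini}
\cR_p(\cS_\theta(A))\le\sup_m\cR_p(\cS_\theta(A_m)).
\end{equation}

\begin{proposition}\label{prop:uniform}
Let $1<p<\infty$ and assume that Weis' theorem holds on $\ell^p(X)$. For every $\kappa>0$ there is a constant $C(\kappa)$ such that
\[
\Big\|\sum_jP_jd_j\Big\|_{L^p}\le C(\kappa)\Big\|\sum_jd_j\Big\|_{L^p}
\]
for every finite set $S$, every chain in $\ell^p(S;X)$ with $\cR_p(\{P_j\})\le\kappa$, and every difference sequence in $\ell^p(S;X)$.
\end{proposition}

\begin{proof}
Otherwise, for each $m$ there are such a chain and a difference sequence in a space $\ell^p(S_m;X)$ with $\|\sum_jd_j\|_{L^p}=1$ and $\|\sum_jP_jd_j\|_{L^p}\ge m+1$. Lemma \ref{lem:transfer} gives operators $A_m$ with $\|M_{A_m}\|\ge m$. The $\ell^p$-sum of the spaces is $\ell^p(X)$. On it, $\bigoplus_mA_m$ is $R$-sectorial of angle zero, by Lemma \ref{lem:resolvent} and \eqref{eq:Fubini}, and fails maximal $L^p$-regularity. This contradicts the assumption.
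\end{proof}

\part{Weis' theorem outside UMD spaces}\label{part2}

\section{Preliminaries}

\subsection{Trees}\label{sec:trees}
Let $b_1,\ldots,b_m\ge2$ be integers. We consider the rooted tree $\cT$ whose root has height $m$, and in which every vertex $u$ of height $h\ge1$ has $b_h$ children $u_1,\ldots,u_{b_h}$ of height $h-1$. The vertices of height $0$ are the leaves. We write $\cT_u$ for the set consisting of $u$ and its descendants. The sets $\cT_u$ corresponding to different vertices of the same height are disjoint.

We order $\cT$ lexicographically: within $\cT_u$ the vertex $u$ comes first, then $\cT_{u_1}$, then $\cT_{u_2}$, and so on. Every $\cT_u$ is an interval for this order. Hence
\begin{equation}\label{eq:order}
u<t\le u_i\quad\text{implies}\quad t\in\cT_u.
\end{equation}
Chains and difference sequences will be indexed by the ordered set $\cT$. On a space of families $y=(y_u)_{u\in\cT}$ we define the chain $(D_t)_{t\in\cT}$ by
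\[
(D_ty)_u=y_u\quad\text{if }u\ge t,\qquad(D_ty)_u=0\quad\text{if }u<t.
\]

\subsection{Almost orthogonal functions}
A \emph{word} is a finite, possibly empty, sequence of signs. For functions on a finite set $\Omega$ we write $\langle\phi,\chi\rangle=|\Omega|^{-1}\sum_{\omega\in\Omega}\phi(\omega)\chi(\omega)$. The next lemma combines two classical arguments of coding theory, the random choice of a code and the Johnson bound. What matters for us is that $|\Omega|$ is only logarithmic in the number of words.

\begin{lemma}\label{lem:code}
Let $n\ge1$, $0<\delta<1$, and $|\Omega|=\lceil12n\delta^{-4}\rceil$. There are functions $\chi_w:\Omega\to\{-1,1\}$, indexed by the words of length less than $n$, such that for every $\phi:\Omega\to\mathbb C$ with $|\phi|\le1$,
\[
\#\{w:\ |\langle\phi,\chi_w\rangle|>\delta\}\le2\delta^{-2}.
\]
\end{lemma}

\begin{proof}
Choose all the values $\chi_w(\omega)$ independently at random. For $w\ne w'$, Hoeffding's inequality bounds the probability that $|\langle\chi_w,\chi_{w'}\rangle|>\delta^2/2$ by $2\exp(-\delta^4|\Omega|/8)\le2e^{-3n/2}$. There are fewer than $4^n/2$ pairs of words, and $4<e^{3/2}$. So there is a choice with $|\langle\chi_w,\chi_{w'}\rangle|\le\delta^2/2$ for all $w\ne w'$.

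Let $F$ be the set of words with $|\langle\phi,\chi_w\rangle|>\delta$. For suitable unimodular numbers $c_w$, the Cauchy--Schwarz inequality gives
\[
\delta|F|\le\Big|\Big\langle\phi,\sum_{w\in F}c_w\chi_w\Big\rangle\Big|\le\Big(|F|+\frac{\delta^2}2|F|^2\Big)^{1/2}.
\]
Therefore $|F|\le2\delta^{-2}$.
\end{proof}

\section{Chains in finite-dimensional \texorpdfstring{$\ell^\infty$}{l-infinity}-spaces}

This section contains the main construction.

\begin{proposition}\label{prop:main}
For every $m\ge1$ there are a tree $\cT$, a space $Y=\ell^\infty(S)$ with $S$ finite, and a chain $(P_t)_{t\in\cT}$ in $Y$, whose first element is $I$, with the following properties.
\begin{enumerate}[(a)]
\item $P_t=D_t+(BD_t-D_tB)+H_t$, where $(D_t)$ is a chain of coordinate projections, $\|B\|\le2$, and $\cR_1(\{H_t\})\le2^{-m}$.
\item $\cR_1(\{P_t^*\})$ is bounded by an absolute constant.
\item There is a difference sequence $(d_t)_{t\in\cT}$ in $Y$ such that, for every $\sigma$,
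\[
\Big\|\sum_td_t(\sigma)\Big\|=1,\qquad\Big\|\sum_tP_td_t(\sigma)\Big\|\ge2^m.
\]
\end{enumerate}
\end{proposition}

\subsection{Definition of the chain}
Fix $m$ and put $\delta=4^{-m}/(48m)$. Let $b\ge4^{m+3}$ be an integer, to be chosen in Lemma \ref{lem:signs}. We take the tree $\cT$ with $b_h=b^{2^{h-1}}$. If $u$ has height $h$, then $\cT_u$ contains $n_h=b^{2^h-1}$ leaves. Thus
\begin{equation}\label{eq:bh}
n_h=b_hn_{h-1},\qquad b_h=b\,n_{h-1}.
\end{equation}
Let $\Omega$ and $\chi_w$ be given by Lemma \ref{lem:code} with $n=n_m$.

Let $W_h$ be the set of words of length $n_h$. For $h\ge1$, each $w\in W_h$ is a concatenation $w_1\cdots w_{b_h}$ of words from $W_{h-1}$, and we write $w_{<i}=w_1\cdots w_{i-1}$. Let $Y$ be the space of families $y=(y_u)_{u\in\cT}$ of functions
\[
y_u:W_h\times\Omega^{m-h}\to\mathbb C,\qquad\text{where $h$ is the height of }u,
\]
with the supremum norm. We define $B\in\mathcal L(Y)$ by $(By)_u=0$ for leaves $u$, and by
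\begin{equation}\label{eq:B}
(By)_u(w,x)=\frac2{b_h}\sum_{i=1}^{b_h}\big\langle y_{u_i}(w_i,x,\cdot),\chi_{w_{<i}}\big\rangle,\qquad w\in W_h,\ x\in\Omega^{m-h},
\end{equation}
for $u$ of height $h\ge1$. The dot stands for the last coordinate of $\Omega^{m-h+1}$. Clearly $\|B\|\le2$ and $B^{m+1}=0$, so $\|(I-B)^{-1}\|\le2^{m+1}$. Our chain is
\[
P_t=(I-B)^{-1}D_t(I-B),\qquad t\in\cT.
\]
Its first element is $I$. Put $G_t=BD_t-D_tB$. Since $D_t(I-B)=(I-B)D_t+G_t$, we have
\begin{equation}\label{eq:decomp}
P_t=D_t+G_t+H_t,\qquad H_t=(I-B)^{-1}BG_t.
\end{equation}
The value $(G_ty)_u(w,x)$ is the part of the sum \eqref{eq:B} taken over those $i$ for which $u<t\le u_i$. In particular, every entry of $G_t$ is either $0$ or the corresponding entry of $B$. Moreover, by \eqref{eq:order},
\begin{equation}\label{eq:local}
(G_ty)_u=0\quad\text{unless }t\in\cT_u.
\end{equation}

\subsection{Estimates for random sums}
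Let $(\eta_v)_{v\in\cT}$ be independent random signs. For $y\in Y$ we write $\eta y=(\eta_vy_v)_{v\in\cT}$.

\begin{lemma}\label{lem:signs}
If $b$ is large enough, then for every $1\le h\le m$ and every $y\in Y$ supported on the vertices of height $h-1$,
\[
\E\|B(\eta y)\|\le3\delta\|y\|.
\]
\end{lemma}

\begin{proof}
Assume that $\|y\|\le1$. The vector $B(\eta y)$ is supported on the vertices of height $h$. Fix such a vertex $u$ and $x\in\Omega^{m-h}$. Then
\[
(B(\eta y))_u(w,x)=\frac2{b_h}\sum_{i=1}^{b_h}\eta_{u_i}a_i(w),\qquad a_i(w)=\big\langle y_{u_i}(w_i,x,\cdot),\chi_{w_{<i}}\big\rangle.
\]
The number $a_i(w)$ depends only on the prefix $w_1\cdots w_i$, and $|a_i(w)|\le1$. Call this prefix \emph{heavy} if $|a_i(w)|>\delta$. For given $i$ and $w_i$, Lemma \ref{lem:code} shows that at most $2\delta^{-2}$ choices of $w_{<i}$ make the prefix heavy. So there are at most $2\delta^{-2}b_h2^{n_{h-1}}$ heavy prefixes.

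Let $a_i'(w)=a_i(w)$ if $w_1\cdots w_i$ is heavy, and $a_i'(w)=0$ otherwise. Then
\begin{equation}\label{eq:heavy}
|(B(\eta y))_u(w,x)|\le2\delta+\frac2{b_h}\Big|\sum_{i=1}^{b_h}\eta_{u_i}a_i'(w)\Big|.
\end{equation}
The vector $(a_i'(w))_{i\le b_h}$ is zero if $w$ has no heavy prefix. Otherwise it is determined by the longest heavy prefix of $w$. There are $n/n_h\le n/b_h$ vertices of height $h$. Hence, as $u$, $x$, and $w$ vary, at most
\[
L=2\delta^{-2}\,n\,|\Omega|^m\,2^{n_{h-1}}
\]
different non-zero random sums occur on the right-hand side of \eqref{eq:heavy}.

The coefficients of each of these sums have Euclidean norm at most $b_h^{1/2}$. By the standard bound for the maximum of subgaussian variables, the expected maximum of their moduli is at most $3(b_h\log(2L))^{1/2}$. Since $n=b^{2^m-1}$, $|\Omega|\le13n\delta^{-4}$, and $\delta$ depends only on $m$, we have $\log(2L)\le n_{h-1}+C_m\log b$ with $C_m$ independent of $b$. Using \eqref{eq:bh} and \eqref{eq:heavy}, we obtain
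\[
\E\|B(\eta y)\|\le2\delta+6\Big(\frac{n_{h-1}+C_m\log b}{b\,n_{h-1}}\Big)^{1/2}\le2\delta+6\Big(\frac{1+C_m\log b}{b}\Big)^{1/2}.
\]
The last term is at most $\delta$ for large $b$.
\end{proof}

From now on $b$ is fixed so that Lemma \ref{lem:signs} holds.

\begin{proof}[Proof of Proposition \ref{prop:main}\,(a)]
By Lemma \ref{lem:Levy}, $\cR_1(\{G_t\})\le8$. Take finite sequences $t_k\in\cT$, $y_k\in Y$, and put $\xi=\sum_k\varepsilon_kG_{t_k}y_k$. Let $\xi^{(h)}$ be the part of $\xi$ supported on the vertices of height $h$.

By \eqref{eq:local}, the component $\xi_v$ involves only the indices $k$ with $t_k\in\cT_v$. For different vertices of the same height these sets of indices are disjoint. So the components of $\xi^{(h)}$ are independent and symmetric. Thus $\xi^{(h)}$ has the same distribution as $\eta\xi^{(h)}$, where $\eta$ is independent of $(\varepsilon_k)$. Applying Lemma \ref{lem:signs} for each fixed value of $(\varepsilon_k)$, we get
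\[
\E\|B\xi\|\le\sum_{h=1}^m\E\|B(\eta\xi^{(h-1)})\|\le3m\delta\,\E\|\xi\|\le24m\delta\,\E\Big\|\sum_k\varepsilon_ky_k\Big\|.
\]
By \eqref{eq:decomp}, $\cR_1(\{H_t\})\le2^{m+1}\cdot24m\delta=2^{-m}$.
\end{proof}

\subsection{Estimates for the adjoints}

\begin{proof}[Proof of Proposition \ref{prop:main}\,(b)]
Lemma \ref{lem:square}\,(a) gives
\[
\Rsq(\{D_t\})\le1,\qquad\Rsq(\{G_t\})\le2,\qquad\Rsq(\{(I-B)^{-1}\})\le2^{m+1}.
\]
Let $z_k=G_{t_k}y_k$ and let $u$ have height $h\ge1$. By \eqref{eq:local}, each $z_k$ is non-zero on at most one child of $u$. Therefore, by the Cauchy--Schwarz inequality on $\Omega$,
\[
\sum_k|(Bz_k)_u(w,x)|^2=\frac4{b_h^2}\sum_{i=1}^{b_h}\sum_k\big|\big\langle(z_k)_{u_i}(w_i,x,\cdot),\chi_{w_{<i}}\big\rangle\big|^2\le\frac4{b_h}\Big\|\sum_k|z_k|^2\Big\|_\infty.
\]
Hence $\Rsq(\{BG_t\})\le4b^{-1/2}$. Now \eqref{eq:decomp} yields $\Rsq(\{P_t\})\le3+2^{m+3}b^{-1/2}\le4$, and we apply Lemma \ref{lem:square}\,(b).
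\end{proof}

\subsection{The martingale}

\begin{proof}[Proof of Proposition \ref{prop:main}\,(c)]
Let $\sigma\in\{-1,1\}^{\cT}$. For a vertex $u$ of height $h$, let $\sigma[u]\in W_h$ be the word formed by the signs $\sigma_t$ at the leaves of $\cT_u$, in their order. We define functions $\psi_u:\Omega^{m-h}\to\{-1,1\}$ starting from the root, where $\psi=1$, by
\[
\psi_{u_i}(x,\omega)=\psi_u(x)\,\chi_{\sigma[u_1]\cdots\sigma[u_{i-1}]}(\omega).
\]
By induction, $\psi_u$ depends only on the signs $\sigma_t$ with $t<u$.

For a leaf $t$, let $d_t(\sigma)\in Y$ be supported on the vertex $t$ and given there by
\[
(w,x)\mapsto\sigma_t\,w\,\psi_t(x),\qquad w\in W_0=\{-1,1\},\ x\in\Omega^m.
\]
For the other vertices let $d_t=0$. This is a difference sequence. Its terms have disjoint supports, so $f=\sum_td_t(\sigma)$ has norm $1$.

We claim that for every vertex $u$ of height $h$,
\begin{equation}\label{eq:double}
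(B^hf)_u(\sigma[u],x)=2^h\psi_u(x).
\end{equation}
For $h=0$ this is the identity $\sigma_u^2=1$. Let $h\ge1$ and $w=\sigma[u]$, so that $w_i=\sigma[u_i]$. By the induction hypothesis,
\[
(B^{h-1}f)_{u_i}(w_i,x,\cdot)=2^{h-1}\psi_u(x)\chi_{w_{<i}}.
\]
Inserting this in \eqref{eq:B}, we obtain \eqref{eq:double}.

If $t$ is a leaf, then $Bd_t$ is supported on the parent of $t$, which precedes $t$. Thus $D_t(I-B)d_t=d_t$, and
\[
\sum_tP_td_t(\sigma)=(I-B)^{-1}f=\sum_{h=0}^mB^hf.
\]
The term $B^hf$ is supported on the vertices of height $h$. So the norm of the sum is at least $\|B^mf\|$, which is at least $2^m$ by \eqref{eq:double}.
\end{proof}

\section{Proof of Theorem \ref{teo:main}}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $Y_m$, $P_t^m$, $D_t^m$, $H_t^m$, and $B_m$ be given by Proposition \ref{prop:main}. For $m=1,2,\ldots$ in turn, we apply Lemma \ref{lem:transfer} with $p=1$ to the chain $(P_t^m)$ and the difference sequence of Proposition \ref{prop:main}\,(c). At step $m$ we take $\lambda_0$ larger than $m$ and than all the numbers $\lambda_j$ chosen before. We obtain operators $A_m$ on $Y_m$ and step functions $g_m$ with
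\begin{equation}\label{eq:large}
\|g_m\|_{L^\infty}=1,\qquad\|M_{A_m}g_m\|_{L^1}\ge2^m-1.
\end{equation}

The $c_0$-sum of the spaces $Y_m$ is $c_0$. Let $A=\bigoplus_mA_m$ on this space. Taking adjoints in \eqref{eq:sum_res}, we see that $A^*=\bigoplus_mA_m^*$ on $\ell^1$ and $A^{**}=\bigoplus_mA_m$ on $\ell^\infty$, with the maximal domains. In particular, $A^*$ is densely defined.

\emph{$R$-sectoriality.} The operator $A_m^*$ is associated with the chain $((P_t^m)^*)$. So $A^*$ is $R$-sectorial of angle zero by Proposition \ref{prop:main}\,(b), Lemma \ref{lem:resolvent}, and \eqref{eq:Fubini} with $p=1$.

For $A$ and $A^{**}$ we cannot use \eqref{eq:Fubini}, and we join the chains into a single one. Fix $J\ge1$. On $Z_J=Y_1\oplus\cdots\oplus Y_J$, with the supremum norm, put
\[
\widetilde P_t^m=0\oplus\cdots\oplus0\oplus P_t^m\oplus I\oplus\cdots\oplus I,\qquad m\le J.
\]
Ordered first by $m$ and then by $t$, these operators form a chain. Each chain $(P_t^m)_t$ starts with $I$, and the numbers $\lambda_j$ increase from block to block. Hence $A_1\oplus\cdots\oplus A_J$ is of the form \eqref{eq:A} for the joined chain.

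Define $\widetilde D_t^m$ in the same way from $D_t^m$. Let $\widetilde B=B_1\oplus\cdots\oplus B_J$, and extend $H_t^m$ by zero to $Z_J$. Then
\[
\widetilde P_t^m=\widetilde D_t^m+(\widetilde B\widetilde D_t^m-\widetilde D_t^m\widetilde B)+H_t^m.
\]
The $\widetilde D_t^m$ form a chain of coordinate projections, and $\|\widetilde B\|\le2$. By Lemma \ref{lem:Levy} and Proposition \ref{prop:main}\,(a),
\begin{equation}\label{eq:eleven}
\cR_1(\{\widetilde P_t^m\}_{m,t})\le2+8+\sum_{m\ge1}2^{-m}=11.
\end{equation}
Lemma \ref{lem:resolvent} now gives $\cR_1(\cS_\theta(A_1\oplus\cdots\oplus A_J))\le12C_\theta$ for all $J$. The norm of a vector in $\ell^\infty$ is the increasing limit of the norms of its projections to $Z_J$. By the monotone convergence theorem, $\cR_1(\cS_\theta(A^{**}))\le12C_\theta$. Restricting to $c_0$, we get the same bound for $A$. This proves (a).

From \eqref{eq:Abel} with $\varphi(\lambda)=1/\lambda$ and \eqref{eq:eleven} we also get $\|A_m^{-1}\|\le12/m$. Since the $Y_m$ are finite-dimensional, $A$ has a compact inverse.

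\emph{Failure of maximal regularity.} By \eqref{eq:large}, neither $A$ nor $A^{**}$ has maximal $L^p$-regularity for any $1\le p\le\infty$. Further, there are functions $h_m:(0,1)\to Y_m^*$ with $\|h_m\|_{L^\infty}\le1$ such that
\[
2^m-2\le\Big|\int_0^1\langle M_{A_m}g_m(s),h_m(1-s)\rangle\,ds\Big|=\Big|\int_0^1\langle g_m(1-s),M_{A_m^*}h_m(s)\rangle\,ds\Big|.
\]
Here the brackets denote the duality of $Y_m$ and $Y_m^*$, and the equality follows from Fubini's theorem. Thus $\|M_{A_m^*}h_m\|_{L^1}\ge2^m-2$, which proves (b) for $A^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Write $E=E_0\oplus E_1$, where $E_0$ is isomorphic to $c_0$ or $\ell^1$. Then $A\oplus I$, respectively $A^*\oplus I$, has the required properties.

An infinite-dimensional space $L^1(\mu)$ contains a complemented copy of $\ell^1$, spanned by disjointly supported functions. If $E$ is a non-reflexive Banach lattice, then $E$ or $E^*$ contains a copy of $c_0$ (see \cite[Section 2.4]{MN}). In the first case, if $E$ is separable, this copy is complemented by Sobczyk's theorem. In the second case $E$ contains a complemented copy of $\ell^1$ by the theorem of Bessaga and Pe\l czy\'nski. For both theorems see \cite[Sections 2.e and 2.f]{LT}.
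\end{proof}

\section{Proof of Theorem \ref{teo:converse}}

In the next three propositions we assume that $1<p<\infty$ and that Weis' theorem holds on $\ell^p(X)$, so that Proposition \ref{prop:uniform} applies.

\begin{proposition}\label{prop:cotype}
The space $X$ has finite cotype.
\end{proposition}

\begin{proof}
Suppose not, and let $Y$, $P_t$, and $d_t$ be as in Proposition \ref{prop:main}. By the Maurey--Pisier theorem (see \cite[Section 7.3]{HNVW2}), there is a linear map $\iota:Y\to X$ with $\|y\|\le\|\iota y\|\le2\|y\|$. The Hahn--Banach theorem, applied to each coordinate, gives $\pi:X\to Y$ with $\|\pi\|\le1$ and $\pi\iota=I$.

The operators $\iota P_t\pi$ form a chain in $X$, and $\cR_1(\{\iota P_t\pi\})\le22$ by \eqref{eq:eleven}. For the difference sequence $(\iota d_t)$ we have
\[
\Big\|\sum_t\iota d_t\Big\|_{L^p}\le2,\qquad\Big\|\sum_t(\iota P_t\pi)\iota d_t\Big\|_{L^p}\ge2^m.
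\]
Since $m$ is arbitrary, this contradicts Proposition \ref{prop:uniform}.
\end{proof}

\begin{proposition}\label{prop:super}
The space $X$ is superreflexive.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:cotype}, the Bochner spaces $L^p(X)$ have cotype $q$ for some finite $q\ge p$. Fix $m\ge1$, and let $\cT$ be the tree of Section \ref{sec:trees} with $b_1=\cdots=b_m=b$. We use a transposed and simplified form of the previous construction. On $\ell^p(\cT;X)$ define
\[
(By)_{u_i}=2b^{-1/p}y_u,
\]
with $By=0$ at the root. Then $\|B\|\le2$ and $B^{m+1}=0$. Consider the chain $P_t=(I-B)D_t(I-B)^{-1}$. With $G_t=D_tB-BD_t$ we have
\begin{equation}\label{eq:decomp2}
P_t=D_t+G_t(I-B)^{-1}=D_t+G_t+G_tB(I-B)^{-1},
\end{equation}
\begin{equation}\label{eq:G2}
(G_ty)_{u_i}=2b^{-1/p}\,\mathbf 1_{\{u<t\le u_i\}}\,y_u.
\end{equation}
By Fubini's theorem, $\cR_p(\{D_t\})\le1$, and so $\cR_p(\{G_t\})\le4$.

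Let $\Pi_t$ be the projection which keeps the components $u$ with $t\in\cT_u$. By \eqref{eq:order} and \eqref{eq:G2}, $G_t=G_t\Pi_t$. For finite sequences $t_k$, $y_k$ we have
\[
\Big\|\sum_k\varepsilon_k\Pi_{t_k}By_k\Big\|_{L^p}^p=2^p\sum_u\frac1b\sum_{i=1}^b\|\xi_{u,i}\|_{L^p}^p,\qquad\xi_{u,i}=\sum_{k:\,t_k\in\cT_{u_i}}\varepsilon_k(y_k)_u,
\]
where $u$ runs over the vertices which are not leaves. For fixed $u$ the variables $\xi_{u,i}$ involve disjoint sets of indices $k$. Hence H\"older's inequality and the cotype $q$ inequality in $L^p(X)$ give
\[
\Big(\frac1b\sum_i\|\xi_{u,i}\|_{L^p}^p\Big)^{1/p}\le b^{-1/q}\Big(\sum_i\|\xi_{u,i}\|_{L^p}^q\Big)^{1/q}\le Cb^{-1/q}\Big\|\sum_k\varepsilon_k(y_k)_u\Big\|_{L^p},
\]
with $C$ independent of $b$ and $m$. Thus $\cR_p(\{\Pi_tB\})\le2Cb^{-1/q}$. By \eqref{eq:decomp2}, we can choose $b=b(m)$ so large that
\begin{equation}\label{eq:six}
\cR_p(\{P_t\})\le5+2^{m+4}Cb^{-1/q}\le6.
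\end{equation}

Suppose that $X$ is not superreflexive. By James' theorem \cite{James}, $X$ has the finite tree property. That is, there is $c>0$ such that $X$ contains arbitrarily long difference sequences $(e_j)$ with $\|e_j\|\ge c$ and $\|\sum_je_j\|\le2$ everywhere. Take such a sequence indexed by $\cT$. Let $d_t$ take values in $\ell^p(\cT;X)$, with the component $e_t$ at the root and $0$ elsewhere. Then $\|\sum_td_t\|_{L^p}\le2$.

If $u$ has height $1$, then $((I-B)^{-1}d_t)_u=(2b^{-1/p})^{m-1}e_t$. So, for a leaf $v$ with parent $u$, \eqref{eq:decomp2} and \eqref{eq:G2} give
\[
\Big(\sum_tP_td_t\Big)_v=2^mb^{-m/p}\sum_{u<t\le v}e_t.
\]
Replacing $\sigma_v$ by $-\sigma_v$ changes the sign of the last term of this sum and leaves the other terms unchanged. Therefore $\|\sum_{u<t\le v}e_t\|_{L^p}\ge\|e_v\|_{L^p}\ge c$. There are $b^m$ leaves, so $\|\sum_tP_td_t\|_{L^p}\ge2^mc$. Together with \eqref{eq:six}, this contradicts Proposition \ref{prop:uniform} for large $m$.
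\end{proof}

The last step uses two known chains in succession. The first is the counterpart of the multiplier on $X(\ell^2)$ from \cite{LNVW}, and it leads to the vector-valued Stein inequality. The second is a discrete version of the argument of Coulhon and Lamberton \cite{CL} for the Poisson semigroup. For the relation between Stein's inequality and $R$-sectoriality see also \cite{vN}.

\begin{proposition}\label{prop:UMD}
If, in addition, $X$ has property $(\Delta)$, then $X$ is UMD.
\end{proposition}

\begin{proof}
Let $Z=L^p(\{-1,1\}^N;X)$, which is isometric to $\ell^p(S;X)$ with $|S|=2^N$. Denote the variable of the functions in $Z$ by $\tau$. Let $\E_k$, $0\le k\le N$, be the conditional expectation on $\{-1,1\}^N$ with respect to the first $k$ coordinates. All constants below are independent of $N$.

Consider the chain in $Z$ given by
\[
P_jy=\sum_{k\ge j}\tau_k\,\widehat y(k),\qquad\widehat y(k)=\E(\tau_ky).
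\]
By Proposition \ref{prop:super}, $X$ does not contain the spaces $\ell^1_n$ uniformly. By Pisier's theorem \cite{Pisier} it is $K$-convex, that is, $\|P_1\|\le C$. From \eqref{eq:Delta} with $x_{jk}=\widehat y_j(k)$ we get
\[
\Big\|\sum_j\varepsilon_jP_jy_j\Big\|_{L^p}\le C\Big\|P_1\sum_j\varepsilon_jy_j\Big\|_{L^p}\le C'\Big\|\sum_j\varepsilon_jy_j\Big\|_{L^p}.
\]
So Proposition \ref{prop:uniform} applies to this chain.

Let $f_1,\ldots,f_N$ be $X$-valued functions of $\sigma\in\{-1,1\}^N$. Put $F(\sigma)=\sum_k\tau_kf_k(\sigma)\in Z$ and $d_j=(\E_j-\E_{j-1})F$, the expectations being taken in $\sigma$. Then
\[
\sum_jd_j=F-\E_0F,\qquad\sum_jP_jd_j=\sum_k\tau_k\E_kf_k-\E_0F.
\]
Hence $\|\sum_k\tau_k\E_kf_k\|_{L^p}\le C\|\sum_k\tau_kf_k\|_{L^p}$. Since $\E_0$ is a contraction, we conclude that
\begin{equation}\label{eq:Stein}
\cR_p(\{\E_0,\ldots,\E_N\})\le C\quad\text{on }Z.
\end{equation}

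Now let $(e_j)$ be a difference sequence in $X$ and let $\alpha_j\in\{0,1\}$. The sequence $j-\alpha_j$ is non-decreasing, so the operators $P_j'=I-\E_{j-\alpha_j}$, acting in $\tau$, form a chain in $Z$. By \eqref{eq:Stein}, $\cR_p(\{P_j'\})\le1+C$.

The formula $d_j'(\sigma)(\tau)=e_j(\sigma_1\tau_1,\ldots,\sigma_N\tau_N)$ defines a difference sequence in $Z$. As a function of $\tau$, $d_j'(\sigma)$ is fixed by $\E_j$ and annihilated by $\E_{j-1}$. Thus $P_j'd_j'=\alpha_jd_j'$, and Proposition \ref{prop:uniform} gives
\[
\Big\|\sum_j\alpha_je_j\Big\|_{L^p}=\Big\|\sum_jP_j'd_j'\Big\|_{L^p}\le C\Big\|\sum_jd_j'\Big\|_{L^p}=C\Big\|\sum_je_j\Big\|_{L^p}.
\]
So dyadic martingale differences are unconditional in $L^p(X)$. This is equivalent to the UMD property (see \cite[Section 4.2]{HNVW1}).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{teo:converse}]
If Weis' theorem holds on a space, then it holds on every complemented subspace, as one sees by considering $A\oplus I$. The space $\ell^p(X)$ is isometric to a complemented subspace of $L^p(0,1;X)$. So, if the theorem holds on $E$, then it holds on $\ell^p(X)$.

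Part (a) is now Proposition \ref{prop:super}. If $X$ is UMD, then $X$ has property $(\Delta)$ and $E$ is UMD, so Weis' theorem holds on $E$ by \cite{Weis}. Together with Proposition \ref{prop:UMD}, this proves (b). Part (c) follows from (b) and Proposition \ref{prop:cotype}, because Banach lattices of finite cotype have property $(\Delta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983), 163--168.

\bibitem{CPSW} Ph. Cl\'ement, B. de Pagter, F. A. Sukochev, and H. Witvliet, \emph{Schauder decompositions and multiplier theorems}, Studia Math. 138 (2000), 135--163.

\bibitem{CL} T. Coulhon and D. Lamberton, \emph{R\'egularit\'e $L^p$ pour les \'equations d'\'evolution}, S\'eminaire d'Analyse Fonctionnelle 1984/1985, Publ. Math. Univ. Paris VII 26 (1986), 155--165.

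\bibitem{Fackler} S. Fackler, \emph{The Kalton--Lancien theorem revisited: maximal regularity does not extrapolate}, J. Funct. Anal. 266 (2014), 121--138.

\bibitem{Garling} D. J. H. Garling, \emph{Random martingale transform inequalities}, in: Probability in Banach Spaces 6, Progr. Probab. 20, Birkh\"auser, 1990, 101--119.

\bibitem{HNVW1} T. Hyt\"onen, J. van Neerven, M. Veraar, and L. Weis, \emph{Analysis in Banach Spaces, Vol. I}, Springer, 2016.

\bibitem{HNVW2} T. Hyt\"onen, J. van Neerven, M. Veraar, and L. Weis, \emph{Analysis in Banach Spaces, Vol. II}, Springer, 2017.

\bibitem{HNVW3} T. Hyt\"onen, J. van Neerven, M. Veraar, and L. Weis, \emph{Analysis in Banach Spaces, Vol. III}, Springer, 2023.

\bibitem{James} R. C. James, \emph{Some self-dual properties of normed linear spaces}, in: Symposium on Infinite-Dimensional Topology, Ann. of Math. Studies 69, Princeton Univ. Press, 1972, 159--175.

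\bibitem{KL} N. J. Kalton and G. Lancien, \emph{A solution to the problem of $L^p$-maximal regularity}, Math. Z. 235 (2000), 559--568.

\bibitem{KW} N. J. Kalton and L. Weis, \emph{The $H^\infty$-calculus and sums of closed operators}, Math. Ann. 321 (2001), 319--345.

\bibitem{KVW} S. Kwapie\'n, M. Veraar, and L. Weis, \emph{$R$-boundedness versus $\gamma$-boundedness}, Ark. Mat. 54 (2016), 125--145.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem{LNVW} E. Lorist, J. van Neerven, M. Veraar, and L. Weis, \emph{Necessary conditions for deterministic and stochastic maximal regularity}, preprint, 2026, arXiv:2608.20266.

\bibitem{MN} P. Meyer-Nieberg, \emph{Banach Lattices}, Springer, 1991.

\bibitem{vN} J. van Neerven, \emph{The vector-valued Stein inequality and dimension-free $R$-sectoriality}, preprint, 2026, arXiv:2611.12645.

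\bibitem{Pisier} G. Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. 115 (1982), 375--392.

\bibitem{RST} A. Rakhlin, K. Sridharan, and A. Tewari, \emph{Sequential complexities and uniform martingale laws of large numbers}, Probab. Theory Related Fields 161 (2015), 111--153.

\bibitem{Weis} L. Weis, \emph{Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity}, Math. Ann. 319 (2001), 735--758.

\end{thebibliography}

\end{document}
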